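\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\paren}[1]{\left(#1\right)}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\TT}{\mathrm{TT}}

\title{Walks and trees in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, among tournaments of a given even order, the Brualdi--Li tournament has the most walks of every length. We also prove that every tree containing a sufficiently large constant number of disjoint two-edge paths has a tournament anti-Sidorenko orientation.
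\end{abstract}

\maketitle

We find, for all $n$ and $k$, the exact maximum number of directed $k$-edge walks in an $n$-vertex tournament.
Write $W_k(T)$ for the number of such walks in $T$.
Sah, Sawhney, and Zhao~\cite{SSZ} proved that $W_k(T)\le n\paren{\frac{n-1}{2}}^k$.
Regular tournaments attain this bound when $n$ is odd, but it is never attained when $n$ is even and $k\ge2$.
For even $n$, the \emph{Brualdi--Li tournament} $\BL_n$ has vertices $1,\dots,n$, and for $i<j$ it has the edge $i\to j$ if $j-i$ is even and the edge $j\to i$ otherwise.

\begin{theorem}\label{thm:walks}
Let $n$ be even. Every $n$-vertex tournament $T$ satisfies $W_k(T)\le W_k(\BL_n)$ for all $k$.
For each $k\ge4$, equality holds only if $T$ is isomorphic to $\BL_n$.
\end{theorem}

The proof also gives the value of the maximum: with $y=z/(2+z)$,
\[
1+\frac12\sum_{k\ge0}W_k(\BL_n)z^{k+1}=\paren{1-ny+y^2\,\frac{(1+z)^n-1}{(1+z)^n+1}}^{-1}.
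\]

Our second result extends the asymptotic form of the bound in~\cite{SSZ} from paths to trees.
An oriented $k$-edge tree is \emph{tournament anti-Sidorenko} if, for every $n$, it has at most $n(n/2)^k$ homomorphisms to every $n$-vertex tournament.
Fox, Himwich, Mani, and Zhou~\cite{FHMZ} conjectured that every tree has such an orientation.

\begin{theorem}\label{thm:trees}
There is an absolute constant $p_0$ such that every tree containing $p_0$ vertex-disjoint two-edge paths has a tournament anti-Sidorenko orientation.
\end{theorem}

This covers every tree of diameter at least $3p_0$ and every $k$-edge tree of maximum degree at most $k/(9p_0)$, and hence almost all trees.
It also reduces the conjecture to finitely many trees: we will see that a smallest counterexample has fewer than $18p_0$ vertices.
We have not computed $p_0$, and we do not settle these remaining cases.

\medskip

Here is an outline of the proof of Theorem~\ref{thm:walks}.
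Let $s$ list the out-degree minus the in-degree of each vertex, and let $T'$ arise from $T$ by reversing all edges between $\{s>0\}$ and $\{s<0\}$.
For a suitable matrix $R_T$ of power series, the plan is to show that, coefficient by coefficient,
\begin{align*}
1+\sum_{k\ge0}2^kW_k(T)x^{k+1}
&=\frac{1+x}{1-(n-1)x+x^3\,s^\top R_T\,s}
&&\text{\footnotesize rank-one update}\\
&\le\frac{1+x}{1-(n-1)x+x^3\,\one^\top R_{T'}\one}
&&\text{\footnotesize the entries of $s$ are odd}\\
&\le 1+\sum_{k\ge0}2^kW_k(\BL_n)x^{k+1}
&&\text{\footnotesize $\BL_n'$ is transitive.}
\end{align*}
In the last step, $\BL_n$ has the most walks because the transitive tournament has the fewest.

Let us describe the earlier work.
Brualdi and Li~\cite{BL} conjectured that $\BL_n$ has the largest spectral radius among tournaments of even order $n$.
After partial results of Friedland~\cite{Fri} and Kirkland~\cite{Kir}, this was proved by Drury~\cite{Dru}.
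That inequality follows from Theorem~\ref{thm:walks} by taking $k$-th roots and letting $k\to\infty$.
Our starting point, which treats a tournament matrix as a rank-one perturbation of a shifted skew-symmetric matrix, comes from this literature.

The conjecture on trees was known for paths~\cite{SSZ}, for trees with at most one vertex of even degree~\cite{FHMZ}, for caterpillars (He, Mani, Nie, Tung, and Wei~\cite{HMNTW}), and for spiders with three legs (Chen, Clemen, and Noel~\cite{CCN}).
Further cases arise by attaching pairs of isomorphic branches~\cite[Theorem~1.3]{HMNTW}, an operation that we also use.
For other orientations of paths see~\cite{HMNTW,CCN,CL}.
In particular, Chen and Lin~\cite{CL} showed that long paths with few changes of direction are tournament anti-Sidorenko.
We follow them in separating tournaments according to the variance of their degrees.
Expansions in the skew-symmetric part appear in all three of these papers.

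We need one external result, Pick's inequality~\cite{Pick} (see also~\cite{DLSS}): a real skew-symmetric $n\times n$ matrix with entries in $[-1,1]$ has operator norm at most $\cot\frac{\pi}{2n}<\frac{2n}{\pi}$.

\medskip

We now prepare for the proof of Theorem~\ref{thm:walks}.
Let $n\ge6$ be even, let $\BL=\BL_n$, and let $\TT$ be the transitive tournament on $1,\dots,n$.
For formal power series in $x$, write $f\preceq g$ if $g-f$ has nonnegative coefficients.
For a tournament $H$ with adjacency matrix $A$, put $S_H=A-A^\top$ and
\begin{gather*}
V_H=1+\sum_{k\ge0}2^kW_k(H)x^{k+1},\qquad R_H=\paren{(1+x)^2I-x^2S_H^2}^{-1},\\
\Phi_H=(S_H\one)^\top R_H(S_H\one),\qquad \Psi_H=\one^\top R_H\one,\\
P_H=1-(n-1)x+x^3\Phi_H,\qquad Q_H=1-(n-1)x+x^3\Psi_H .
\end{gather*}
We have $V_H=1+x\one^\top(I-2xA)^{-1}\one$ and $I-2xA=(1+x)I-xS_H-x\one\one^\top$.
The inverse of $(1+x)I-xS_H$ has symmetric part $(1+x)R_H$, and $(1+x)^2R_H=I+x^2S_HR_HS_H$.
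With the Sherman--Morrison formula, these give
\begin{equation}\label{eq:basic}
\frac1{V_H}=1-x(1+x)\Psi_H,\qquad (1+x)^2\Psi_H=n-x^2\Phi_H,\qquad V_H=\frac{1+x}{P_H}.
\end{equation}

Let $\mu_H$ be the spectral measure of $-S_H^2$ at the vector $\one$.
It has mass $n$ and is supported on $[0,\tau]$, where $\tau=\cot^2\frac\pi{2n}$.
With $D_t=(1+x)^2+tx^2$,
\[
\Psi_H=\int\frac{d\mu_H(t)}{D_t},\qquad \Phi_H=\int\frac{t\,d\mu_H(t)}{D_t}.
\]
The first moment $m_H=\norm{S_H\one}^2$ of $\mu_H$ is at most $M\coloneqq m_{\TT}=n(n^2-1)/3$, since $M-m_H$ is eight times the number of cyclic triangles in $H$.
Set
\[
\nu=n-1.3,\qquad \gamma=\frac1{1-\nu x},\qquad \beta=1-\frac2\nu-\frac{\tau-3}{\nu^2}.
\]
For $n=6$ we have $\tau<14$ and $\beta>0.07$.
For $n\ge8$ we have $\tau/\nu^2<0.58$ and $2/\nu-3/\nu^2<0.24$, so $\beta>1/7$.
In all cases,
\begin{equation}\label{eq:num}
\tau<0.64\nu^2,\qquad n<0.3\nu^2,\qquad (n-1)M<n^4/3<\nu^4.
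\end{equation}

\begin{lemma}\label{lem:series}
For $0\le t\le\tau$,
\[
\beta\gamma\preceq\frac{\gamma}{D_t}\preceq\gamma
\qquad\text{and}\qquad
\paren{1-\frac t{\nu^2}}\gamma\preceq\frac{(1+x)^2\gamma}{D_t}\preceq\gamma .
\]
Moreover, $G_H\coloneqq1/(\gamma Q_H)\succeq1$ for every $n$-vertex tournament $H$.
\end{lemma}

\begin{proof}
The coefficients of $\gamma/D_t$ satisfy $b_j=\nu^j-2b_{j-1}-(1+t)b_{j-2}$ for $j\ge0$, where $b_j=0$ for $j<0$.
Substituting this recurrence into itself gives, for $j\ge1$,
\[
b_j=\nu^j-2\nu^{j-1}-(t-3)b_{j-2}+2(1+t)b_{j-3}.
\]
The two identities yield $\beta\nu^j\le b_j\le\nu^j$ by induction.
The second claim follows from $(1+x)^2/D_t=1-tx^2/D_t$ and $x^2\gamma\preceq\gamma/\nu^2$.
Finally, $\gamma Q_H=1-(0.3x\gamma-x^3\Psi_H\gamma)$, and $x^3\Psi_H\gamma\preceq nx^3\gamma\preceq0.3x\gamma$ by~\eqref{eq:num}.
\end{proof}

We will twice use the identity
\begin{equation}\label{eq:divide}
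\frac{f}{(1+x)^2}=\frac{(1-2x)f}{1-3x^2-2x^3}.
\end{equation}

\begin{lemma}\label{lem:transitive}
If $H$ is not transitive, then $(V_H-V_{\TT})/(1+x)^2$ has nonnegative coefficients, and they are positive from $x^3$ on.
\end{lemma}

\begin{proof}
Let $w_k(X)$ count the $k$-edge walks with vertex set exactly $X$.
Then $W_k(H)-W_k(\TT)$ is the sum of $w_k(X)-1_{k=\abs X-1}$ over the sets $X$ for which $H[X]$ is not transitive.
For such an $X$, fix a strong component $Y$ of $H[X]$ with $\abs Y>1$, and give each $y\in Y$ an out-neighbor $y^+\in Y$.
In a walk with vertex set $X$, insert $y^+$ immediately after the last visit $y$ to $Y$.
This injection shows that $w_k(X)\le w_{k+1}(X)$.
Also $w_{\abs X-1}(X)\ge1$, as every tournament has a Hamilton path.
So each summand is nonnegative and nondecreasing in $k$.
For a cyclic triangle it equals $0,2,3$ at $k=1,2,3$.
Thus $(1-2x)(V_H-V_{\TT})\succeq x^3+x^4$, and we apply~\eqref{eq:divide}.
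\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walks}]
The case $n=2$ is trivial, and so is $k\le1$.
For $n=4$ and $k\ge2$, the only strongly connected tournament is $\BL_4$, which has $W_k\ge W_2=8$, while the others have $W_k\le6$.
So let $n\ge6$.

By Lemma~\ref{lem:transitive} with $H=\BL$, we may assume that $T$ is not transitive.
The series $1+\sum_kW_k(T)z^{k+1}$ is multiplicative over strong components.
We may therefore reorder the components so that $T$ has no sink.
This does not affect the equality statement, because $\BL$ is strongly connected.
Now $W_k(T)$ is nondecreasing in $k$, so $(1-2x)V_T\succeq1$, and $V_T/(1+x)^2\succeq1$ by~\eqref{eq:divide}.

The entries of $s=S_T\one$ are odd.
Let $e\in\{\pm1\}^n$ be their signs, let $E=\operatorname{diag}(e)$, and define $T'$ by $S_{T'}=ES_TE$.
Then $Es=\one+u$ with $u\ge0$, and
\[
\Phi_T=(\one+u)^\top R_{T'}(\one+u).
\]
For $T=\BL$ we have $s_i=(-1)^i$, so $u=0$ and $T'=\TT$.
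Hence $V_{\BL}=(1+x)/Q_{\TT}$.
Together with $V_{\TT}=(1+(1+2x)^n)/2$ and~\eqref{eq:basic}, this gives the formula stated after the theorem.

\smallskip
\emph{Step 1: removing $u$.}
For every $H$, \eqref{eq:basic} gives
\begin{equation}\label{eq:step1}
\frac{1+x}{Q_H}-V_T=x^3\cdot\frac{V_T}{(1+x)^2}\cdot G_H\cdot(1+x)^2\gamma\,(\Phi_T-\Psi_H).
\end{equation}
Take $H=T'$, so that $\Phi_T-\Psi_{T'}=2u^\top R_{T'}\one+u^\top R_{T'}u$. We have
\[
(1+x)^2\gamma R_{T'}\one=\gamma\one+x^2S_{T'}(\gamma R_{T'})S_{T'}\one .
\]
By Lemma~\ref{lem:series}, the coefficient of $x^j$ in $\gamma R_{T'}$ has operator norm at most $\nu^j$.
The rows of $S_{T'}$ have length $\sqrt{n-1}$.
So in each entry of the last term, the coefficient of $x^j$ has absolute value at most $\sqrt{(n-1)M}\,\nu^{j-2}\le\nu^j$.
Thus $(1+x)^2\gamma R_{T'}\one\succeq0$ entrywise.
Also $(1+x)^2\gamma\,u^\top R_{T'}u\succeq0.36\norm u^2\gamma$ by Lemma~\ref{lem:series}.
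Therefore
\[
V_T\preceq V_*\coloneqq(1+x)/Q_{T'},
\]
with strict inequality from $x^3$ on if $u\ne0$.

If $n=6$ and $u\neq0$, we finish directly by taking $H=\TT$ in~\eqref{eq:step1}.
By Lemma~\ref{lem:series},
\[
(1+x)^2\gamma\,(\Phi_T-\Psi_{\TT})\succeq\paren{\norm s^2-\norm{S_Ts}^2/\nu^2-6}\gamma .
\]
Here $\norm s^2\equiv6\pmod 8$.
If $\norm s^2\ge22$, the bracket is at least $0.36\cdot22-6>0$.
Otherwise $\norm s^2=14$, and $s-e$ has a single nonzero entry, equal to $\pm2$.
As $\norm{S_Te}^2=m_{T'}\le70$, we get $\norm{S_Ts}^2\le(\sqrt{70}+2\sqrt5)^2<165<8\nu^2$, and the bracket is again positive.
From now on we assume that $n\ge8$ or $u=0$.

\smallskip
\emph{Step 2: making $T'$ transitive.}
Suppose that $T'$ is not transitive. We claim that
\[
V_{\BL}-V_*=\frac{x^3(1+x)(\Psi_{T'}-\Psi_{\TT})}{Q_{T'}Q_{\TT}}
\]
has nonnegative coefficients, which are positive from $x^5$ on.

First let $m_{T'}\le M/3$. By the second identity in~\eqref{eq:basic},
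\[
V_{\BL}-V_*=x^5\cdot G_{T'}G_{\TT}\cdot\frac{\gamma}{(1+x)^3}\cdot(1+x)^2\gamma\,(\Phi_{\TT}-\Phi_{T'}).
\]
We have $\gamma/(1+x)^3\succeq1$, since $(1-\nu x)(1+x)^3\preceq1$.
By Lemma~\ref{lem:series}, the last factor is $\succeq(0.36M-m_{T'})\gamma$. The claim follows.

Now let $m_{T'}>M/3$. By the first and third identities in~\eqref{eq:basic},
\[
V_{\BL}-V_*=x^2\cdot\frac{V_{T'}-V_{\TT}}{(1+x)^2}\cdot\frac{P_{T'}}{Q_{T'}}\cdot\frac{P_{\TT}}{Q_{\TT}} .
\]
We have $P_H/Q_H=1+x^3G_H\gamma(\Phi_H-\Psi_H)$.
In view of Lemma~\ref{lem:transitive}, it suffices to show that $\gamma(\Phi_H-\Psi_H)\succeq0$ for $H\in\{T',\TT\}$.
By Lemma~\ref{lem:series},
\[
\gamma(\Phi_H-\Psi_H)=\int(t-1)\frac{\gamma}{D_t}\,d\mu_H
\succeq\paren{\beta(m_H-n)-(1-\beta)\int(1-t)_+\,d\mu_H}\gamma .
\]
If $n\ge8$, the bracket is at least $\beta m_H-n>0$, because $m_H>M/3\ge7n$.
If $n=6$, then $m_H\equiv6\pmod8$, so $m_H\ge30$.
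Since $u=0$, we have $S_{T'}e=\one$, and $\TT=\BL'$ satisfies the same relation with its own sign vector.
So $d\mu_H=t\,d\mu$, where $\mu$ is the spectral measure of $-S_H^2$ at a sign vector and has mass $6$.
As $t(1-t)\le1/4$, the bracket is at least $24\beta-6/4>0$.
This proves the claim.

\smallskip
Hence $V_T\preceq V_{\BL}$.
Equality for some $k\ge4$ forces $u=0$ and, after relabeling, $T'=\TT$.
Then $S_{\TT}e=\one$.
The matrix $S_{\TT}$ is invertible, as its square is $I$ modulo $2$.
So $e_i=(-1)^i$ and $T=\BL$.
\end{proof}

We turn to trees, and keep only $S=S_T$ from the notation above. Now $n$ is arbitrary.
Write $\int f$ for the average of a function $f$ on $V(T)$, and put
\[
B=S/n,\qquad d=B\one,\qquad \delta=\int d^2\le\frac13 .
\]
For an oriented forest $F$, let
\[
t(F)=n^{-\abs{V(F)}}\sum_{\phi\colon V(F)\to V(T)}\ \prod_{v\to w}\paren{1+S_{\phi(v)\phi(w)}}.
\]
An oriented $k$-edge tree $F$ has at most $n(n/2)^kt(F)$ homomorphisms to $T$.
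So Theorem~\ref{thm:trees} follows from the next statement, which also gives a saving for irregular tournaments.

\begin{theorem}[Stability]\label{thm:stability}
There is an absolute constant $C_0$ such that every tree containing $p$ vertex-disjoint two-edge paths has an orientation $F$ with
\begin{equation}\label{eq:goal}
t(F)\le\exp\paren{(C_0-p/4)\delta}\qquad\text{for every tournament }T.
\end{equation}
\end{theorem}

A directed two-edge path has $t=1-\delta$.
So if we direct the $p$ paths and orient all other edges at random, then $\E\,t(F)=(1-\delta)^p$ for each $T$.
The difficulty is to find one orientation that works for all $T$ at once.

\begin{proof}
A \emph{marked forest} is a rooted forest with a maximal family of vertex-disjoint two-edge paths, whose vertices and edges are called \emph{marked}.
Let $F_v$ denote the subtree formed by $v$ and its descendants.
Siblings $c,c'$ are \emph{twins} if their edges to their parent are unmarked and $F_c,F_{c'}$ are isomorphic as rooted marked trees.
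A marked forest without twins is \emph{reduced}.
Root the given tree and extend the given family to a maximal one.

\smallskip
\emph{Removing twins.}
Choose twins $c,c'$ with $F_c$ as small as possible, so that $F_c$ is reduced.
As in~\cite{HMNTW}, we will orient $F_c$ and $F_{c'}$ identically, and their edges to the parent oppositely.
If $h$ is the conditional version of $t(F_c)$ given the image of $c$, then the two branches contribute the factor
\[
\paren{\textstyle\int h+Bh}\paren{\textstyle\int h-Bh}\le t(F_c)^2
\]
at the parent.
Delete both branches, set one copy of $F_c$ aside, and repeat.
We end with reduced marked forests $F^0$ (what remains) and $F^1$ (what was set aside), with $p^0$ and $p^1$ marked paths, where $p^0+2p^1=p$.
Any orientations of them give an orientation $F$ of the tree with $t(F)\le t(F^0)t(F^1)^2$.
At the cost of tripling $C_0$, it is therefore enough to prove~\eqref{eq:goal} for a reduced marked forest $F$ with $p$ marked paths.

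\smallskip
\emph{Reduced forests.}
Components with at most two vertices have $t=1$, and we discard them.
Let $N$ be the number of remaining vertices.
Deleting the $3p$ marked vertices leaves parts with at most two vertices each.
At most $3p$ parts contain the parent of a marked vertex.
Every other part is a subtree $F_c$ hanging from a marked vertex, and there are at most two of these per marked vertex.
Thus
\begin{equation}\label{eq:size}
3p\le N\le 3p+6p+9p=18p .
\end{equation}
Expand the product defining $t(F)$.
The term of a nonempty edge set vanishes if that set has an isolated edge.
Otherwise, averaging over two leaves of one component bounds it by $\delta$.
So $t(F)\le1+2^N\delta$ for every orientation, and we may assume that $N$ is large.

We use two facts about $F$.
\begin{enumerate}
\item[(a)] For every $K$, we can delete at most $N/K$ vertices so that all remaining components have at most $K$ vertices.
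\item[(b)] For every $\eps>0$ there is $\eta>0$, depending only on $\eps$, such that every set $X$ of at most $\eta N$ vertices has at most $\eps N$ children in total.
\end{enumerate}
For (a), repeatedly delete a lowest vertex whose current subtree has more than $K$ vertices.
For (b), call $c$ \emph{big} if $F_c$ has more than $j$ vertices.
The big vertices form a rooted forest with at most $N/j$ childless vertices, so $X$ has at most $\abs X+N/j$ big children.
As there are no twins, the number of other children of any one vertex is bounded in terms of $j$.
Now take $j=\lceil2/\eps\rceil$.

\smallskip
\emph{The orientation.}
Call a vertex \emph{heavy} if it has more than $\Delta$ children.
There are at most $N/\Delta$ heavy vertices.
By (b), we can fix an absolute constant $\Delta$ so that the heavy vertices and their children number at most $N/36\le p/2$.
The marked paths that avoid all these vertices are \emph{active}. There are at least $p/2$ of them.

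Orient each active path as a directed path.
At each heavy vertex, split the edges to its children into \emph{pairs}, with at most one edge left over, and orient each pair as a directed path in a uniformly random direction.
Orient every other edge uniformly at random.
All these choices are independent.

For a subtree $Q$ of $F$ containing $p(Q)$ active paths, we have
\begin{equation}\label{eq:mean}
\E\,t(Q)\le(1-\delta)^{p(Q)}.
\end{equation}
Indeed, averaging deletes every random edge that has no partner in $Q$.
Since pairs are vertex-disjoint from active paths, each remaining component is an active path, has at most one edge, or is a union of pairs.
A union of pairs has $t\le1$, as we can repeatedly remove a lowest pair using $(1+d)(1-d)\le1$.

\smallskip
\emph{All tournaments at once.}
By Lemma~\ref{lem:small} in the appendix, there is an absolute constant $\delta_1>0$ such that, with probability at least $1/3$, we have $t(F)\le e^{-p\delta/4}$ for all $T$ with $\delta\le\delta_1$.
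It remains to obtain the same bound for all $T$ with $\delta\ge\delta_1$, with probability $1-o(1)$ as $N\to\infty$.

Let $\eps=\delta_1/200$.
By (a) and (b), for some constant $K$ we can delete at most $\eps N$ vertices, meeting at most $\eps N$ edges, so that every remaining component $Q$ has at most $K$ vertices.
These components are oriented independently.
The \emph{type} of $Q$ consists of its oriented isomorphism class and the number $p(Q)$.
There are boundedly many types.
By Chebyshev's inequality, with probability $1-o(1)$ the number of components of each type is within $N^{2/3}$ of its mean.

The quantity $Y_Q=t(Q)/(1-\delta)^{p(Q)}$ lies in $[0,3^K]$ and depends only on $T$ and the type of $Q$.
On the above event, \eqref{eq:mean} gives $\sum_Q\log Y_Q\le\sum_Q(Y_Q-\E Y_Q)=O(N^{2/3})$, uniformly in $T$.
Each deleted edge contributes a factor of at most $2$.
So for $\delta\ge\delta_1$, using~\eqref{eq:size},
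\[
\log t(F)\le\eps N-(p/2-\eps N)\delta+O(N^{2/3})\le-p\delta/4 .\qedhere
\]
\end{proof}

By~\cite[Theorem~1.3]{HMNTW}, a smallest tree with no tournament anti-Sidorenko orientation does not have two isomorphic branches at any vertex.
It is thus reduced under any marking.
By~\eqref{eq:size} and Theorem~\ref{thm:trees}, it has fewer than $18p_0$ vertices, as claimed earlier.

\appendix
\section{Nearly regular tournaments}

Let $F$ be the randomly oriented $N$-vertex forest from the proof of Theorem~\ref{thm:stability}.

\begin{lemma}\label{lem:small}
There is an absolute constant $\delta_1>0$ such that, for large $N$, with probability at least $1/3$ we have $t(F)\le e^{-p\delta/4}$ for all tournaments with $\delta\le\delta_1$.
\end{lemma}

We will choose a large constant $K$, unrelated to the one used above, and take $\delta$ small in terms of $K$.
The letter $C$ denotes absolute constants, which do \emph{not} depend on $K$.
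Constants implicit in $O(\cdot)$ may depend on $K$.
Norms of functions refer to the uniform probability measure on $V(T)$, and $c$ ranges over the children of $v$.

Let $\lambda=2/\pi$ and $\theta=3/4>\lambda$.
We have $\norm{Bf}_2\le\lambda\norm f_2$ by Pick's inequality, as well as $\norm{Bf}_\infty\le\norm f_1$ and $\int Bf=-\int df$.
Hence $\abs d\le1$, $\int d=0$, and for $j\ge2$,
\begin{equation}\label{eq:powers}
\norm{B^j\one}_2\le\lambda^{j-1}\sqrt\delta,\qquad
\norm{B^j\one}_\infty\le\lambda^{j-2}\sqrt\delta,\qquad
\Bigl|\int B^j\one\Bigr|\le\lambda^{j-2}\delta .
\end{equation}

Give the edge from $v$ to its parent the \emph{sign} $\sigma_v=1$ if it points to $v$, and $\sigma_v=-1$ otherwise.
Put $\sigma_v=0$ for roots.
The construction of the orientation gives the following.
\begin{enumerate}
\item[($*$)] If the product of the signs of a connected edge set has nonzero mean, then the set lies in an active path or is a union of pairs.
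\end{enumerate}
The operator $U_vf=\int f+\sigma_vBf$ has a kernel with values in $[0,2]$.
Define $m_v=U_v\prod_cm_c$, starting from the leaves.
Then $t(F)$ is the product of the constants $m_v$ over the roots $v$.

Let $n_v(j)$ be the number of downward $j$-edge paths from $v$, and let $s_v(j)$ be the sum of their sign products.
Note that $\abs{s_v(1)}\le\Delta$. Put
\[
r_v=\sum_{j\ge0}\theta^jn_v(j),\qquad R_v=\sum_{j\ge0}\theta^{2j}s_v(j)^2 .
\]
Then $\sum_vr_v\le4N$ and $1\le R_v\le r_v^2$.
By ($*$), two distinct terms of $s_v(j)$ are orthogonal unless the path joining their lower ends is an active path or a pair.
So $\E s_v(j)^2\le2n_v(j)$ and $\E R_v\le2r_v$.

The first-order parts of $\prod_cm_c$ and $m_v$ are
\[
L_v=\sum_{j\ge1}s_v(j)B^j\one\qquad\text{and}\qquad \ell_v=\sigma_vB(1+L_v).
\]
They satisfy $L_v=\sum_c\ell_c$ and $U_v(1+L_v)=1+\ell_v+\int L_v$.
By~\eqref{eq:powers} and the Cauchy--Schwarz inequality,
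\begin{equation}\label{eq:linear}
\norm{L_v}_2+\norm{\ell_v}_2+\norm{L_v-s_v(1)d}_\infty+\norm{\ell_v-\sigma_vd}_\infty\le C\sqrt{R_v\delta},
\qquad \Bigl|\int L_v\Bigr|\le CR_v\delta .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $Z$ consist of a set given by (a) together with all $v$ having $r_v>K$.
This set is not random, and $\abs Z\le5N/K$.
Call the components of $F-Z$ \emph{pieces}.
A vertex $v\notin Z$ has at most $2K$ children, and $R_v$ and all $R_c$ are $O(1)$.
Let $\omega_v=\theta^j$, where $j$ is the distance from $v$ to its nearest ancestor in $Z$, counting $v$ itself.
Let $\omega_v=0$ if there is no such ancestor.
For $v\notin Z$ define
\[
q_v=\prod_c(1+\ell_c)-1-L_v,\qquad g_v=\int L_v+U_vq_v,\qquad e_v=\int g_v .
\]
We first show that, for every outcome of the orientation,
\begin{equation}\label{eq:expansion}
\log t(F)\le\sum_{v\notin Z}e_v+C\delta\sum_v\omega_vR_v+O(N\delta^{3/2}).
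\end{equation}

\smallskip
\emph{Step 1: single vertices.}
There is an absolute constant $C_1$ such that, pointwise and for every $v$,
\begin{equation}\label{eq:crude}
U_v\exp(L_v)\le\exp(\ell_v+C_1R_v\delta),\qquad\text{and}\qquad
U_v\exp(L_v)\le1+\ell_v+C_1R_v\delta\quad\text{if }R_v\delta\le1 .
\end{equation}
Indeed, if $R_v\delta\le1$, then $\norm{L_v}_\infty\le C$, so $\exp(L_v)\le1+L_v+CL_v^2$, and we apply~\eqref{eq:linear}.
If $R_v\delta>1$, then $\norm{L_v}_\infty$ and $\norm{\ell_v}_\infty$ are at most $CR_v\delta$, and the bound $U_v\exp(L_v)\le2\exp\norm{L_v}_\infty$ suffices.

Next, for $v\notin Z$,
\begin{equation}\label{eq:g}
\norm{g_v}_\infty\le\Bigl|\int L_v\Bigr|+2\norm{q_v}_1\le C\delta\Bigl(R_v+\sum_cR_c\Bigr)+O(\delta^{3/2}).
\end{equation}
To see this, view $q_v$ as a polynomial in the $\ell_c$.
Its quadratic part is $(L_v^2-\sum_c\ell_c^2)/2$, which~\eqref{eq:linear} controls.
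In the terms of higher degree, replacing every $\ell_c$ by $\sigma_cd$ costs $O(\delta^{3/2})$ in $L^1$.
Suppose that $v$ has $D\le\sum_cR_c$ children, and write $b=s_v(1)$.
After the replacement these terms sum to
\[
(1-d^2)^{(D-\abs b)/2}\paren{1+\operatorname{sgn}(b)d}^{\abs b}-1-bd-\tfrac12(b^2-D)d^2 .
\]
This is at most $CDd^2$ in absolute value, since $\abs b\le\Delta$.

\smallskip
\emph{Step 2: pieces.}
Let $Q$ be a piece with top vertex $a$, and let $\partial Q$ be the set of vertices of $Z$ whose parents lie in $Q$.
Put $\tilde m_w=1+\ell_w+C_1R_w\delta$ for $w\in\partial Q$, and $\tilde m_v=U_v\prod_c\tilde m_c$ for $v\in Q$.
Write $\tilde m_v=1+\ell_v+\rho_v$.
If $v\in Q$ and $\norm{\rho_c}_\infty=O(\delta)$ for all $c$, then $\prod_c\tilde m_c$ differs from $1+L_v+q_v+\sum_c\rho_c$ by $O(\delta^{3/2})$ in $L^1$.
Since $Q$ has at most $K$ vertices, induction gives $\norm{\rho_v}_\infty=O(\delta)$ and, pointwise,
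\begin{equation}\label{eq:rho}
\rho_v=g_v+\sum_cU_v\rho_c+O(\delta^{3/2})\qquad(v\in Q).
\end{equation}

For $v\in Q\cup\partial Q$ at distance $j$ from $a$, let $\Pi_v$ be the product of the $j$ operators $U_w$ along the path from $a$ to the parent of $v$.
If $j\ge1$, then
\begin{equation}\label{eq:mixing}
\Bigl\lVert\Pi_vf-(1+\sigma_ad)\int f\Bigr\rVert_\infty\le\paren{C\abs{\sigma_a}\theta^j+O(\sqrt\delta)}\norm f_\infty .
\end{equation}
This is clear for $j=1$.
For $j\ge2$, expand $\Pi_v$ into words in $B$ and the averaging operator $J$.
A word containing $JB$ or $B^2J$ contributes $O(\sqrt\delta)\norm f_\infty$.
The words $J^j$ and $BJ^{j-1}$ give the main term.
The only other word is $B^j$, which contributes at most $\abs{\sigma_a}\lambda^{j-1}\norm f_\infty$.
The bound~\eqref{eq:mixing} also holds for $j=0$ and $f=g_a$, because $g_a$ is constant when $\sigma_a=0$.

Now iterate~\eqref{eq:rho}, and apply~\eqref{eq:mixing} and~\eqref{eq:g}.
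For $v\in Q$ we have $\abs{\sigma_a}\theta^{j+1}=\omega_v$ and $\theta\omega_v\le\omega_c$, while $\omega=1$ on $\partial Q$. We obtain
\[
\rho_a\le(1+\sigma_ad)e_Q+\xi_Q+O(\delta^{3/2}),
\qquad\text{where}\quad e_Q=\sum_{v\in Q}e_v,\quad \xi_Q=C\delta\sum_{v\in Q\cup\partial Q}\omega_vR_v .
\]
Both $e_Q$ and $\xi_Q$ are $O(\delta)$, and $\norm{\ell_a-\sigma_ad}_\infty=O(\sqrt\delta)$. Hence
\begin{equation}\label{eq:piece}
\tilde m_a\le(1+e_Q)\paren{1+\ell_a+\xi_Q+O(\delta^{3/2})}\le\exp(\ell_a+\kappa_Q)
\end{equation}
for a constant $\kappa_Q=e_Q+\xi_Q+O(\delta^{3/2})$.

Let $\Gamma_v$ be the sum of $\kappa_Q$ over the pieces in $F_v$ and of $C_1R_w\delta$ over the vertices $w\in Z$ in $F_v$.
We claim that $m_v\le\exp(\ell_v+\Gamma_v)$ whenever $v$ lies in $Z$ or is the top of a piece, and argue by induction from the leaves.
For $v\in Z$, use the first bound in~\eqref{eq:crude}.
For the top of a piece $Q$, the second bound in~\eqref{eq:crude} gives $0\le m_w\le\exp(\Gamma_w)\tilde m_w$ for $w\in\partial Q$.
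We then use~\eqref{eq:piece} and the positivity of the operators $U_v$.
Multiplying over the roots, where $\ell_v=0$, proves~\eqref{eq:expansion}.

\smallskip
\emph{Step 3: the main term.}
We have $e_v=\int L_v+\int(1-\sigma_vd)q_v$. Expanding gives
\[
e_v=\sum_HX_v(H)\,I(H),\qquad I(H)=\int(-d)^i\prod_{l=1}^bB^{j_l}\one .
\]
Here $H=(i;j_1,\dots,j_b)$ with $1\le b\le2K$, $1\le j_1\le\dots\le j_b$, and $i\in\{0,1\}$, where $i=0$ if $b=1$.
The coefficient $X_v(H)$ is $\sigma_v^i$ times the sum of the sign products of all sets of $b$ edge-disjoint downward paths from $v$ with lengths $j_1,\dots,j_b$.
It does not depend on $T$.

We compute the mean using ($*$).
Single edges contribute $\int d=0$.
An active path appears once, at its top vertex, and contributes $-\delta$.
The unions of pairs that appear in $e_v$ are stars centered at $v$.
If $v$ is the center of $h$ pairs, they contribute $\int((1-d^2)^h-1)\le0$ in total. So
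\[
\E\sum_{v\notin Z}e_v\le-(p/2-\abs Z)\delta .
\]

Put $\abs H=j_1+\dots+j_b$ and $X(H)=\sum_{v\notin Z}X_v(H)$.
By~\eqref{eq:powers}, $I(H)=O(\lambda^{\abs H}\delta)$.
Since $n_v(j)\le K\theta^{-j}$ for $v\notin Z$, we have $X_v(H)=O(\theta^{-\abs H})$.
The variables $X_v(H)$ and $X_w(H)$ are independent unless $v,w$ are the two ends of a pair, or one of them lies at most $\abs H$ generations below the other.
So $\operatorname{Var}X(H)=O(N\abs H\theta^{-2\abs H})$.
The number of $H$ with $\abs H=j$ grows polynomially in $j$, and $\lambda<\theta$. Therefore
\[
\E\sum_H\lambda^{\abs H}\,\abs{X(H)-\E X(H)}=O(\sqrt N).
\]
By Markov's inequality, with probability $1-o(1)$ we have, for all $T$ simultaneously,
\begin{equation}\label{eq:mainterm}
\sum_{v\notin Z}e_v\le-\paren{p/2-5N/K-N^{2/3}}\delta .
\end{equation}

\smallskip
\emph{Step 4: the error term.}
Let $Z_0=Z$, and let $Z_{j+1}$ be the set of children of $Z_j$. Then
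\[
\E\sum_v\omega_vR_v\le2\sum_v\omega_vr_v\le2\sum_{j\ge0}(j+1)\theta^j\abs{Z_j}.
\]
We always have $\abs{Z_j}\le N$.
By (b), for each fixed $j$ we have $\abs{Z_j}/N\to0$ as $K\to\infty$, uniformly in $F$.
The constant $C$ in~\eqref{eq:expansion} does not depend on $K$.
So we can fix $K\ge2500$ such that $C\sum_v\omega_vR_v\le N/500$ with probability at least $1/2$.
Then choose $\delta_1$ so that, for $\delta\le\delta_1$, the estimates above apply and the last term of~\eqref{eq:expansion} is at most $N\delta/500$.
For large $N$, with probability at least $1/3$, \eqref{eq:expansion}, \eqref{eq:mainterm}, and~\eqref{eq:size} give
\[
\log t(F)\le-\paren{\frac p2-\frac{4N}{500}}\delta\le-\frac{p\delta}4
\qquad\text{whenever }\delta\le\delta_1.\qedhere
\]
\end{proof}

\end{document}
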